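# Relaxation of the couplings in model glasses with two heat baths

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider spin glasses whose spins are at temperature $T$ and whose slowly moving couplings are at temperature $T_J$. In the adiabatic limit we determine how long the couplings take to reach their steady state. For $n=T/T_J\le1$ we prove a logarithmic Sobolev inequality with a constant independent of the number $N$ of spins. It holds at every temperature, for spherical models and for Ising models on arbitrary graphs with bounded total coupling variance per site. The couplings then relax in a time of order one, and no transition has a latent heat. For the spherical $p$-spin model we also solve the case $n>1$. The relaxation time is $\exp[N\Delta+o(N)]$, and we obtain $\Delta$ explicitly. It is positive exactly in a window $T_s<T<T_*(n)$, where $T_s$ is the quenched glass temperature. For $p>2$ this window is nonempty for every $n>1$, so the threshold $n=1$ is sharp. The limits of metastability differ from those suggested by the replica saddle points.

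## I. Introduction

The couplings of a spin glass are usually taken to be frozen. This is an idealization when impurities diffuse or synapses adapt. Coolen, Penney and Sherrington [2] and Dotsenko, Franz and Mézard [3] therefore gave the couplings a slow dynamics and a bath of their own. The steady state weights each sample by the power $n=T/T_J$ of its partition function.

Allahverdyan, Nieuwenhuizen and Saakian [1] built a thermodynamics on this state and solved the spherical $p$-spin model by replicas. For $p>2$ they found transitions without latent heat if $n<1$, and with latent heat if $n>1$. In the latter case they located the onset of a metastable glass at the temperature $T_{1,rs}$ where a nonzero replica symmetric solution appears.

The statics has since been developed as a theory of large deviations of the free energy [4,5] and of the ground state [6]. Less is known about the approach to the steady state. Multi-bath dynamics was studied in [7]. Alberici, Macris and Mingione [8] proved convergence at fixed size, with the logarithmic Sobolev constants of the steady state as input. Long waiting times were seen in simulations with two annealed replicas [9]. To our knowledge, the growth of the relaxation time of the couplings with $N$ has not been determined in the glassy regime. One might expect it to be exponential, as it is for the spins at fixed couplings [10].

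We obtain two results, neither of which uses replicas. For $n\le1$ the relaxation time is bounded uniformly in $N$ at all temperatures, Eq. (3.3). This covers the Edwards–Anderson model in any dimension, where no replica solution is available. For the spherical $p$-spin model we find the exact exponential rate of the relaxation time in the whole $(n,T)$ plane, Eqs. (5.1), (5.7) and (5.9).

Several ideas are taken from earlier work. The log-concavity of Gaussian disorder conditioned on a spin configuration has recently been used to study fluctuations and free energies [11–13]. Logarithmic Sobolev inequalities for mixtures are commonly proved by a two-scale decomposition [14]. We combine these two ideas. For $n>1$ we also use Subag's form of the Thouless–Anderson–Palmer (TAP) approach [15]. TAP descriptions of rare Ising samples appear in [16].

Section II defines the models, and Section III treats $n\le1$ in general. In Section IV we reduce the statics of the $p$-spin model to one variable. Section V gives its relaxation time and dynamical phase diagram. Section VI is a summary, and three technical steps are placed in the appendices.

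## II. The models and their heat baths

We collect the couplings in a vector $J\in\mathbb R^d$ and write minus the interaction energy as $H_J(\sigma)=J\cdot\Phi(\sigma)$. The uniform probability measure on spin configurations is $d\sigma$, the standard Gaussian measure on $\mathbb R^d$ is $\gamma$, and $R(\sigma,\sigma')=\sigma\cdot\sigma'/N$.

In a *spherical model* $|\sigma|^2=N\ge2$, and $H$ is a finite sum of terms

$$c_pN^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},\tag{2.1}$$

each with its own tensor. Then $\Phi(\sigma)\cdot\Phi(\sigma')=N\xi(R)$ with $\xi(x)=\sum c_p^2x^p$. The $p$-spin model has $\xi(x)=x^p$. As is customary we sum over all indices, whereas [1] keeps distinct ones.

In an *Ising model* $\sigma_i=\pm1$, and

$$H=\sum_A c_AJ_A\prod_{i\in A}\sigma_i,\qquad D=\max_i\sum_{A\ni i}|A|\,c_A^2,\tag{2.2}$$

where $A$ runs over any family of nonempty sets of sites. The Sherrington–Kirkpatrick model has $D\le2$. The Edwards–Anderson model with $c_A=1$ has $D$ equal to twice the coordination number.

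In both cases a group acts transitively on the configurations and orthogonally on $J$, leaving $H_J(\sigma)$ unchanged. It consists of rotations in the first case and gauge transformations in the second. Functions of $J$ unchanged by this group will be called invariant. The quantity $S=|\Phi(\sigma)|^2$ is independent of $\sigma$ and at most of order $N$. We put

$$Z(J)=\int e^{\beta H_J(\sigma)}d\sigma,\qquad F=\ln Z,\qquad\beta=1/T.\tag{2.3}$$

The function $F$ is invariant and convex, and $|\nabla F|^2\le\beta^2S$.

The couplings have a harmonic energy and a bath at temperature $T_J$. We scale them to unit variance and measure time in units of their bare relaxation time $\tau_J$. They then obey $dJ=[-J+n\beta\Phi(\sigma)]dt+\sqrt2\,dW$. In the adiabatic limit $\Phi$ is replaced by its Gibbs average, as in Sec. III of [1]. The dynamics and its steady state become

$$dJ=(-J+n\nabla F)\,dt+\sqrt2\,dW,\qquad \pi(dJ)\propto Z^n(J)\,\gamma(dJ).\tag{2.4}$$

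This equation is the object of the paper, and we take $n>0$. Our units correspond to $v=T_J$ and $J^2=2$ in the notation of [1].

The relaxation time is $1/\lambda$, where the spectral gap is

$$\lambda=\inf_f\frac{\int|\nabla f|^2d\pi}{\operatorname{Var}_\pi f}.\tag{2.5}$$

One always has $\lambda\le1$. Indeed, let $W_0=|J|^2/2-nF$. Integration by parts gives $\operatorname{Cov}_\pi(J_1,\partial_1W_0)=1$ and $\int(\partial_1W_0)^2d\pi=\int\partial_1^2W_0\,d\pi\le1$. Hence $\operatorname{Var}_\pi J_1\ge1$.

Write $\operatorname{Ent}_\pi h=\int h\ln h\,d\pi-\int h\,d\pi\,\ln\int h\,d\pi$. The logarithmic Sobolev inequality LS($C$) is

$$\operatorname{Ent}_\pi f^2\le2C\int|\nabla f|^2d\pi.\tag{2.6}$$

It implies $\lambda\ge1/C$ and decay of the relative entropy as $e^{-2t/C}$. For standard facts about such inequalities we refer to [17].

## III. Adiabatic relaxation for $n\le1$: general structure

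Let $U(J)$ be any smooth, convex, invariant function. We shall prove that the probability measure

$$\pi_U\propto Z\,e^{-U}\gamma\tag{3.1}$$

satisfies LS($1+\kappa$), where

$$\kappa=\frac{N}{N-1}\beta^2\xi'(1)\ \ \text{(spherical)},\qquad\kappa=2\beta^2D\,e^{8\beta^2D}\ \ \text{(Ising)}.\tag{3.2}$$

For $n\le1$ the choice $U=(1-n)F$ is allowed, and it gives $\pi_U=\pi$. Therefore, at every temperature and for every $N$,

$$1\le1/\lambda\le1+\kappa\qquad(0<n\le1).\tag{3.3}$$

### A. Fixing the spins

The measure (3.1) is a marginal of the joint law $P\propto e^{\beta H_J(\sigma)-U(J)}\,d\sigma\,\gamma(dJ)$. Given the spins, the couplings have the law

$$\rho_\sigma(dJ)\propto\exp\left[\beta J\cdot\Phi(\sigma)-U(J)-|J|^2/2\right]dJ.\tag{3.4}$$

By symmetry the normalization of (3.4) does not depend on $\sigma$. Thus $\sigma$ is uniform under $P$, and $\pi_U=\int\rho_\sigma\,d\sigma$.

Minus the exponent in (3.4) has Hessian at least 1. By the Bakry–Émery criterion $\rho_\sigma$ satisfies LS(1). By Herbst's argument, every $a$-Lipschitz function $\ell$ then obeys

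$$\int e^{\ell}d\rho_\sigma\le\exp\left(\int\ell\,d\rho_\sigma+a^2/2\right).\tag{3.5}$$

It suffices to prove (2.6) for smooth $f$ bounded above and away from zero. Put $h=f^2$ and $\bar h(\sigma)=\int h\,d\rho_\sigma$, and let a subscript $\sigma$ refer to $\rho_\sigma$. The variational formula for the entropy and (3.5) give, for all real $t$,

$$t\operatorname{Cov}_\sigma(h,\ell)\le\operatorname{Ent}_\sigma h+\bar h\,t^2a^2/2 .$$

Optimizing over $t$, we get

$$|\operatorname{Cov}_\sigma(h,\ell)|^2\le2a^2\,\bar h(\sigma)\operatorname{Ent}_\sigma h.\tag{3.6}$$

By projection on unit vectors, this also holds for vector-valued $a$-Lipschitz $\ell$.

The entropy splits as

$$\operatorname{Ent}_{\pi_U}h=\int\operatorname{Ent}_\sigma h\,d\sigma+\operatorname{Ent}_{d\sigma}\bar h.\tag{3.7}$$

The first term is at most $2\int|\nabla f|^2d\pi_U$. It remains to show

$$\operatorname{Ent}_{d\sigma}\bar h\le\kappa\int\operatorname{Ent}_\sigma h\,d\sigma.\tag{3.8}$$

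### B. Spherical spins

Differentiation along the sphere gives $\nabla_\sigma\bar h=\beta\operatorname{Cov}_\sigma(h,\nabla_\sigma H)$. For a unit tangent vector $u$ one has $|\partial_u\Phi|^2=\xi'(1)$. The linear map $J\mapsto\nabla_\sigma H$ therefore has norm $\sqrt{\xi'(1)}$, and (3.6) yields

$$\big|\nabla_\sigma\sqrt{\bar h}\big|^2\le\tfrac12\beta^2\xi'(1)\operatorname{Ent}_\sigma h.\tag{3.9}$$

The uniform measure on the sphere of radius $\sqrt N$ satisfies LS($N/(N-1)$) [17]. Applying this to $\sqrt{\bar h}$ proves (3.8).

### C. Ising spins

Let $\sigma^i$ be $\sigma$ with spin $i$ reversed, and define

$$X_i^\sigma=\beta[H(\sigma^i)-H(\sigma)],\qquad t_i^\sigma=\tanh(X_i^\sigma/2)=-t_i^{\sigma^i}.$$

The normalizations in (3.4) are equal, so $\rho_{\sigma^i}=e^{X_i^\sigma}\rho_\sigma$. Equivalently,

$$\rho_{\sigma^i}-\rho_\sigma=t_i^\sigma(\rho_{\sigma^i}+\rho_\sigma).$$

Integrating the constant 1 shows that $a:=\int t_i^\sigma d\rho_{\sigma^i}=-\int t_i^\sigma d\rho_\sigma$. Integrating $h$ then gives

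$$(1-a)[\bar h(\sigma^i)-\bar h(\sigma)]=\operatorname{Cov}_\sigma(h,t_i^\sigma)-\operatorname{Cov}_{\sigma^i}(h,t_i^{\sigma^i}).\tag{3.10}$$

We need a lower bound on $1-a$. We have $|\nabla X_i^\sigma|^2\le4\beta^2D$ and $\int e^{X_i^\sigma}d\rho_\sigma=1$. Applying (3.5) to $X_i^\sigma$ and to $-X_i^\sigma$ gives $\int e^{-X_i^\sigma}d\rho_\sigma\le e^{4\beta^2D}$. By Jensen's inequality,

$$1-a=\int\frac{2\,d\rho_\sigma}{1+e^{-X_i^\sigma}}\ge e^{-4\beta^2D}.\tag{3.11}$$

Next, the Cauchy–Schwarz inequality gives

$$\sum_i(X_i^\sigma/2)^2\le\beta^2\sum_i\Big(\sum_{A\ni i}|A|c_A^2\Big)\Big(\sum_{A\ni i}\frac{J_A^2}{|A|}\Big)\le\beta^2D|J|^2 .$$

Since $X^\sigma$ is linear in $J$, the vector $(t_i^\sigma)_i$ is $\beta\sqrt D$-Lipschitz. By (3.6),

$$\sum_i\operatorname{Cov}_\sigma(h,t_i^\sigma)^2\le2\beta^2D\,\bar h(\sigma)\operatorname{Ent}_\sigma h.\tag{3.12}$$

For $u,u'>0$ one has $(\sqrt u-\sqrt{u'})^2\le(u-u')^2/(u+u')$ and $(b-b')^2/(u+u')\le b^2/u+b'^2/u'$. We insert these and (3.10)–(3.12) in Gross's inequality for the cube [18]:

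$$\operatorname{Ent}_{d\sigma}\bar h\le\frac12\sum_i\int\Big(\sqrt{\bar h(\sigma^i)}-\sqrt{\bar h(\sigma)}\Big)^2d\sigma\le2\beta^2D\,e^{8\beta^2D}\int\operatorname{Ent}_\sigma h\,d\sigma .$$

This proves (3.8) and completes the derivation.

### D. Consequences

*Approach to the steady state.* Start from independent couplings with law $\gamma$. By Gaussian concentration the initial relative entropy is at most $n^2\beta^2S/2$. For $n\le1$ the law of $J$ is thus close to $\pi$ in total variation after a time $\frac12(1+\kappa)\ln N+O(1)$.

*Latent heat.* Let $\phi(\beta,n)=\ln\int Z^nd\gamma$, and denote Gibbs averages by $\langle\cdot\rangle$. For $0<n\le1$,

$$\partial_n^2\phi=\operatorname{Var}_\pi F\le(1+\kappa)\beta^2S,$$

$$\partial_\beta^2\phi=n\int\big(\langle H^2\rangle-\langle H\rangle^2\big)d\pi+n^2\operatorname{Var}_\pi\langle H\rangle\le n\operatorname{Var}_PH\le nS.\tag{3.13}$$

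In the last step the mean of $H$ under $\rho_\sigma$ is independent of $\sigma$, and its variance is at most $S$. A quenched analogue of (3.13) follows from the concavity found in [13].

The mixed derivative is $\int\langle H\rangle d\pi+n\operatorname{Cov}_\pi(F,\langle H\rangle)$. Its first term lies in $[0,\beta S]$, by integration of (3.13). Its second term is at most $\beta S\sqrt{1+\kappa}$ in modulus.

Every thermodynamic limit of $\phi/N$ therefore has locally Lipschitz first derivatives. Up to smooth terms and factors, these determine the energy and the two entropies of [1]. None of these quantities can jump when $T_J\ge T$.

*Several baths.* Divide the tensors, or the Ising bonds, into groups $J^1,\dots,J^k$, ordered from slow to fast. Suppose their replica numbers satisfy $0<n_1\le\dots\le n_k\le1$. Put $F_k=F$ and $F_{a-1}=n_a^{-1}\ln\int e^{n_aF_a}\gamma(dJ^a)$. The multi-level steady state [1,7] is $\prod_ae^{n_a(F_a-F_{a-1})}\gamma$. It has the form (3.1) with

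$$U=(1-n_k)F+\sum_{a<k}(n_{a+1}-n_a)F_a .$$

Each $F_a$ is invariant, and it is convex by Hölder's inequality. The steady state, and hence its slowest marginal, satisfies LS($1+\kappa$) for any number of baths.

## IV. Adiabatic statics of the $p$-spin model

From now on $\xi(x)=x^p$ with $p\ge2$, and $\mu=p\beta^2$. We introduce

$$\varepsilon(J)=\frac1N\max_\sigma H_J(\sigma),\qquad M(J)=\frac1N\max_\sigma|H_J(\sigma)|.\tag{4.1}$$

Both are $N^{-1/2}$-Lipschitz and have bounded means under $\gamma$. Consequently $\int e^{tNM}d\gamma\le e^{C_tN}$ for each fixed $t$. Also $|F|\le\beta NM$.

An event will be called *negligible* if, for every $K$, its $\gamma$-probability is below $e^{-KN}$ for large $N$. By the Cauchy–Schwarz inequality it then has the same property under $\pi$.

### A. The quenched model

We use the standard parametrization of TAP states [19]:

$$\mathcal E(y)=\frac{1+(p-1)y}{\sqrt{py}},\qquad s(y)=\frac12\left[\frac{2-p}p-\ln y+\frac{p-1}p\,y-\frac1{py}\right].\tag{4.2}$$

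On $0<y\le1/(p-1)$ the function $\mathcal E$ decreases, while $s$ increases and has one zero $y_0$. For $p=2$ we have $y_0=1$, and otherwise $y_0<1/(p-1)$. Set

$$E_0=\mathcal E(y_0),\qquad q_s=1-y_0,\qquad T_s^2=p\,q_s^{p-2}y_0.\tag{4.3}$$

The temperature $T_s$ is called $T_{2,rsb}$ in [1]. For $E\ge E_0$ define the complexity by $\Sigma(\mathcal E(y))=s(y)$, with $y\le y_0$. Then $\Sigma'(E)=-(1-y)/\sqrt{py}$.

Further, put

$$y(q)=\mu q^{p-2}(1-q)^2,\qquad E(q)=\mathcal E(y(q)),$$

$$g_E(q)=\beta q^{p/2}E+\tfrac12\ln(1-q)+\tfrac12\beta^2\left[1-q^p-pq^{p-1}(1-q)\right].\tag{4.4}$$

The function $y(q)$ increases up to $q=1-2/p$ and decreases afterwards. Let $q_0$ be the smallest $q\ge1-2/p$ with $y(q)\le y_0$. On $[q_0,1)$, which we call the TAP branch, $E(q)$ increases to infinity. For $T\le T_s$ one has $q_0\ge q_s$ and $E(q_0)=E_0$.

We need four published facts.

(i) Under $\gamma$, $\varepsilon\to E_0$ and $F/N\to f_0(\beta)$ in probability. Here $f_0=\beta^2/2$ for $T\ge T_s$, and $f_0=g_{E_0}(q_0)$ for $T\le T_s$. Also $f_0(\beta)/\beta\to E_0$ as $\beta\to\infty$ (Theorems 1 and 2 of [20], with its appendix for $p=2$).

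(ii) For $E\ge E_0$, $\limsup N^{-1}\ln\gamma(\varepsilon\ge E)\le\Sigma(E)$. This is Markov's inequality applied to the mean number of critical points [21].

(iii) If a mixture $\tilde\xi$ obeys $\beta^2\tilde\xi(x)+x+\ln(1-x)\le0$ on $[0,1)$, its limiting free energy is $\beta^2\tilde\xi(1)/2$ [22].

(iv) For $|m|^2=Nq<N$, let $B(m)$ be the set of $k$-tuples of configurations such that $|R(\sigma^a-m,m)|\le\delta\sqrt q$ for all $a$, and $|R(\sigma^a,\sigma^b)-q|<\delta$ for $a\ne b$. Put

$$Y(m)=\frac1{kN}\ln\int_{B(m)}\exp\Big(\beta\sum_a[H(\sigma^a)-H(m)]\Big)\prod_ad\sigma^a .$$

Let $k\to\infty$ and $\delta\to0$ sufficiently slowly with $N$. For every $\eta>0$ the event $\max_m|Y-\int Yd\gamma|\ge\eta$ is then negligible. Moreover, $\int Yd\gamma\to\frac12\ln(1-q)+f_q$ uniformly on $q\le t$, for each $t<1$. Here $f_q$ is the limiting free energy at inverse temperature $\beta$ of the mixture

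$$\xi_q(x)=\sum_{j=2}^p\binom pj q^{p-j}(1-q)^jx^j .$$

These are Propositions 1 and 4 in the arXiv version of [15].

### B. The free energy as a function of the ground state

Define

$$\Psi(E)=\sup_{0\le q<1}\left[\beta q^{p/2}E+\tfrac12\ln(1-q)+f_q\right].\tag{4.5}$$

This function is convex, nondecreasing and $\beta$-Lipschitz, and $\Psi\ge f_0\ge0$. We claim that for every $\eta>0$,

$$\{\,|F/N-\Psi(\varepsilon)|>\eta\,\}\ \text{ is negligible}.\tag{4.6}$$

Let $G_J$ be the Gibbs measure. By the definition of $Y$,

$$F=\beta H(m)+NY(m)-k^{-1}\ln G_J^{\otimes k}(B(m)).$$

Appendix A shows that for *every* $J$ there is an $m$ with $G_J^{\otimes k}(B(m))\ge c(k,\delta)>0$. We let $k$ and $\delta$ vary so slowly that $\ln c=o(N)$. Then, uniformly in $J$,

$$F/N=\sup_m\,[\beta H(m)/N+Y(m)]+o(1).\tag{4.7}$$

By (iv) we may replace $Y$ by its mean, which depends only on $q$. By homogeneity, the maximum of $H(m)$ at fixed $q$ is $Nq^{p/2}\varepsilon$.

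It remains to exclude $q$ near 1. Given $K$, choose $\bar E$ with $\gamma(M>\bar E)\le e^{-2KN}$. For $q>t$ each $\sigma^a$ lies in a cap of measure at most $\exp[\frac N2\ln(1-t)+o(N)]$. Hence

$$\int Yd\gamma\le\tfrac12\ln(1-t)+2\beta\int Md\gamma+o(1).$$

If $t$ is close to 1 and $M\le\bar E$, such $q$ contribute less than $q=0$, both in (4.7) and in (4.5). This proves (4.6).

Comparison with (i) gives $\Psi(E_0)=f_0$. Apply (4.6) at a large inverse temperature $b$, and use $\varepsilon\ge F/(bN)$ and $f_0(b)/b\to E_0$. It follows that $\{\varepsilon<E_0-\eta\}$ is negligible.

### C. Explicit form of $\Psi$

By Jensen's inequality, the bracket in (4.5) is at most $g_E(q)$. On the TAP branch the two are equal. To see this, let $a_j$ be the coefficients of $\beta^2\xi_q$. Then

$$2a_2=(p-1)y(q)\le1,\qquad\frac{(j+1)a_{j+1}}{ja_j}=\frac{(p-j)(1-q)}{jq}\le1 .$$

Thus $a_j\le1/j$ for all $j$, and (iii) applies.

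Differentiation and substitution, with $x=q/(1-q)$, give

$$2(1-q)\,g_E'(q)=\sqrt{p\,y(q)}\,[E-E(q)],\tag{4.8}$$

$$g_{E(q)}(q)=\frac{\beta^2}2+\psi(x,y(q)),\qquad\psi(x,y)=\frac{2x-p\ln(1+x)-yx(x+2-p)}{2p}.\tag{4.9}$$

We abbreviate $\psi(x,y(q))$ by $\psi(q)$. On the TAP branch $d\psi=\beta q^{p/2}dE$, so $\psi$ increases, and it is unbounded.

*The case $T\le T_s$.* Let $E\ge E_0$. For $q\le q_0$ the bracket in (4.5) is at most $\Psi(E_0)+\beta q_0^{p/2}(E-E_0)$. By (i) this equals $g_E(q_0)$. The supremum is therefore reached on the TAP branch, and (4.8) gives

$$\Psi(E(q))=\beta^2/2+\psi(q),\qquad q\ge q_0.\tag{4.10}$$

*The case $T>T_s$.* Appendix B shows that

$$y(q)<\frac1{(p-1)^2y_0}\quad\text{for all }q.\tag{4.11}$$

Write $E=\mathcal E(y)$ with $y\le y_0$. The other solution of $\mathcal E=E$ is $1/[(p-1)^2y]$. By (4.8) and (4.11), $g_E$ increases exactly where $y(q)>y$.

The maximum of $g_E$ is thus at $q=0$ or at the point of the TAP branch with $E(q)=E$. At both points $g_E$ equals the bracket in (4.5). Hence $\Psi(E)=\max_qg_E(q)$ for $E\ge E_0$.

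We also have $\psi\le0$ on $[1-2/p,q_0]$. If $E(q_0)=E_0$, this is because $E(q)\le E_0$ there and $g_{E_0}\le\beta^2/2$. Otherwise $q_0=1-2/p$, and $g_{E(q_0)}$ is nonincreasing. Let $q_c$ be the unique zero of $\psi$ on the TAP branch. Then

$$\Psi=\beta^2/2\ \text{ on }[E_0,E(q_c)],\qquad\Psi(E(q))=\beta^2/2+\psi(q)\ \text{ for }q\ge q_c.\tag{4.12}$$

At $q_c$ a single TAP state has the same free energy as the paramagnet.

### D. The effective potential

For $E\ge E_0$ define

$$V(E)=n\Psi(E)+\Sigma(E).\tag{4.13}$$

Where $\Psi=\beta^2/2+\psi$, we have $V=n\beta^2/2+v(q)$ with

$$v(q)=n\psi(q)+s(y(q)),\qquad\sqrt{p\,y(q)}\,\frac{dV}{dE}=\mu r(q)-1,$$

$$r(q)=q^{p-2}(1-q)\,[1+(n-1)q].\tag{4.14}$$

The stationarity condition $\mu r(q)=1$ is the replica symmetric equation of [1]. It is equivalent to $y(q)=1/(1+nx)$. At such a point substitution gives

$$v(q)=\tfrac12\left\{(n-1)\ln(1-q)+\ln[1+(n-1)q]+n(n-1)\beta^2q^p\right\}.\tag{4.15}$$

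This is $-n\beta$ times the replica symmetric free energy of [1], measured from the paramagnet.

The bound (ii) is sharp. Results of this type are known [6], and in our setting there is a short derivation. Fix $\bar q\in(q_s,1)$, choose $\beta$ by $\mu\bar q^{p-2}(1-\bar q)=1$, and take $n=1$. Then $T<T_s$. By (4.14) and (4.15), $V$ has its unique maximum at $E=\mathcal E(1-\bar q)$, with value $\beta^2/2$.

On the other hand, $\int Zd\gamma=e^{N\beta^2/2}$ exactly. By (ii) and (4.6), the region $|\varepsilon-E|\ge\eta$ contributes an exponentially small fraction of this integral. The remaining region must supply the rest. Using (4.6) there and letting $\eta$ decrease, we find

$$\liminf N^{-1}\ln\gamma(|\varepsilon-E|<\eta)\ge\Sigma(E)\quad\text{for every }\eta>0.\tag{4.16}$$

Every $E>E_0$ is obtained in this way, and for $E=E_0$ the bound follows from (i).

Thus, under $\gamma$, $\varepsilon$ obeys a large deviation principle with rate $-\Sigma$ on $[E_0,\infty)$ and infinite rate below $E_0$. By (4.6) and Varadhan's lemma, under $\pi$ it obeys one with rate $\max V-V$.

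## V. Adiabatic dynamics of the $p$-spin model

Let $E^*$ be a point where $V$ is maximal. We shall prove that for all $p\ge2$, $T>0$ and $n>0$,

$$\lim_{N\to\infty}\frac1N\ln\frac1\lambda=\Delta,\qquad\Delta=\max_{E\ge E_0}\Big[V(E)-\min_{E'\text{ between }E\text{ and }E^*}V(E')\Big].\tag{5.1}$$

The lower bound on $1/\lambda$ is a bottleneck estimate. The upper bound requires showing that the other $N^p-1$ directions hide no higher barrier. This is where Section III enters.

### A. Lower bound on the relaxation time

If $\Delta=0$, use $\lambda\le1$. Otherwise choose $E_a$, and $E_b$ strictly between $E_a$ and $E^*$, with $V(E_a)-V(E_b)=\Delta$. Let $f$ be a function of $\varepsilon$ that rises linearly from 0 to 1 on $[E_b-\eta,E_b+\eta]$ and is constant on either side. For small $\eta$,

$$\operatorname{Var}_\pi f\ge\pi(|\varepsilon-E_a|<\eta)\,\pi(|\varepsilon-E^*|<\eta),\qquad\int|\nabla f|^2d\pi\le\frac{\pi(|\varepsilon-E_b|\le\eta)}{4\eta^2N}.$$

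The large deviation principle, followed by $\eta\to0$, gives $\lambda\le e^{-N\Delta+o(N)}$.

### B. Upper bound on the relaxation time

We first smooth the ground-state energy:

$$\hat\varepsilon=N^{-2}\ln\int e^{NH}d\sigma,\qquad\varepsilon-\frac{pM+\ln5N}N\le\hat\varepsilon\le\varepsilon.\tag{5.2}$$

For the lower estimate, integrate over the cap of angular radius $1/N$ around a maximizer. Its measure is at least $(5N)^{-N}$. On great circles $H$ is a trigonometric polynomial of degree $p$. By Bernstein's inequality it drops by at most $pM$ on this cap.

For $0\le u\le N$, the measure proportional to $e^{uN\hat\varepsilon}\gamma$ is the steady state at inverse temperature $N$ and replica number $u/N\le1$. By Section III its relaxation time is at most $3pN^2$. We shall cover $\pi$ with finitely many such measures.

Fix a large $\bar E>E^*$ and then a small $\eta$. Take a grid $E_0<E_1<\dots<E_L=\bar E$ of spacing at most $\eta$, containing $E^*=E_{j^*}$. Let $\ell_j$ be a supporting line of the convex function $n\Psi$ at $E_j$. Its slope lies in $[0,n\beta]$. Put

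$$w_j=e^{N\ell_j(\hat\varepsilon)}\le w=e^{Nn\Psi(\hat\varepsilon)} .$$

Let $\Omega$ be the event on which

$$\varepsilon\ge E_0-\eta,\qquad\varepsilon-\hat\varepsilon\le\eta,\qquad|F/N-\Psi(\varepsilon)|\le\eta .$$

Its complement is negligible. Set $\Omega_j=\Omega\cap\{|\varepsilon-E_j|\le\eta\}$ and $\Omega'=\bigcup_j\Omega_j$.

We write $X\lesssim X'$ if $X\le e^{C\eta N}X'$ for large $N$, where $C$ depends only on $p,\beta,n,\bar E$. On $\Omega_j$ the functions $Z^n$, $w$, $w_j$ and $w_{j\pm1}$ all equal $\exp\{N[n\Psi(E_j)+O(\eta)]\}$. By Sec. IV D,

$$\int_{\Omega_j}Z^nd\gamma=e^{N[V(E_j)+O(\eta)]}.\tag{5.3}$$

Take a function $f$ with $\mathcal D=\int|\nabla f|^2w\,d\gamma<\infty$. Let $c_j$ be its mean under the normalized measure $w_j\gamma$. The gap of that measure gives

$$\int(f-c_j)^2w_j\,d\gamma\le3pN^2\mathcal D .$$

Restricting to $\Omega_j$, we obtain

$$\int_{\Omega_j}(f-c_i)^2Z^nd\gamma\lesssim\mathcal D\qquad(|i-j|\le1).\tag{5.4}$$

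Together with (5.3) this yields $(c_j-c_{j+1})^2\lesssim\mathcal D\,e^{-NV(E_j)}$. Sum these differences from $j$ to $j^*$; their number does not depend on $N$. By the definition of $\Delta$,

$$e^{NV(E_j)}(c_j-c_{j^*})^2\lesssim e^{N\Delta}\mathcal D .$$

We combine this with (5.3) and (5.4), sum over $j$, and divide by $\int Z^nd\gamma$:

$$\inf_c\int_{\Omega'}(f-c)^2d\pi\lesssim e^{N\Delta}\int|\nabla f|^2\varrho\,d\pi,\qquad\varrho=wZ^{-n}.\tag{5.5}$$

It remains to exclude trapping in the rare set outside $\Omega'$. Let $f$ be a normalized eigenfunction belonging to $\lambda$, with mean zero. Appendix C provides a constant $A>0$, depending only on $p,\beta,n$, such that

$$\|f\|_4\le e^{AN},\qquad\|\nabla f\|_4\le e^{AN}\sqrt\lambda,\qquad\|\varrho\|_4\le e^{AN},\qquad\pi(\cdot)\le e^{AN}\gamma(\cdot)^{1/2}.\tag{5.6}$$

The norms are taken under $\pi$. Choose $\bar E$ so large that the complement of $\Omega'$ has $\gamma$-probability below $e^{-12AN}$. The integrals of $1$, $f$ and $f^2$ over this complement under $\pi$ then tend to zero. The left side of (5.5) therefore tends to 1.

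On $\Omega$ we have $\varrho\lesssim1$. By Hölder's inequality,

$$\int|\nabla f|^2\varrho\,d\pi\le e^{C\eta N}\lambda+\|\nabla f\|_4^2\,\|\varrho\|_4\,\pi(\Omega^c)^{1/4}\lesssim\lambda .$$

Thus $1\lesssim e^{N\Delta}\lambda$. Letting $\eta\to0$ completes the proof of (5.1).

### C. The dynamical phase diagram

For $n\le1$, Eq. (3.3) gives $\Delta=0$, so let $n>1$. The function $r$ is strictly log-concave. Let $q_1$ be its maximum point on $[0,1]$. The onset temperature of [1] is given by $T_{1,rs}^2=p\,r(q_1)$. For $T<T_{1,rs}$, let $(q_-,q_+)$ be the interval where $\mu r>1$.

#### 1. The case $T\le T_s$

Since $q_0\ge q_s$,

$$\mu r(q_0)=y_0\Big(1+\frac{nq_0}{1-q_0}\Big)\ge y_0+n(1-y_0)\ge1 .$$

By (4.14), $V$ rises to its maximum and then falls. Hence $\Delta=0$.

#### 2. The case $T>T_s$

We first check that $E(q_c)>E_0$. This is clear if $E(q_0)>E_0$. Otherwise $y(q_0)=y_0$ and $q_0<q_s$. Between $q_0$ and $q_s$,

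$$2p\,\partial_x\psi(x,y_0)=(2x+2-p)(1-q-y_0)>0 .$$

Also $\psi(x,y_0)$ vanishes at $q=q_s$, by (4.15) with $n=1$. Hence $\psi(q_0)<0$ and $q_c>q_0$, as required.

By (4.12) and (4.14), $V$ decreases initially from $V(E_0)=n\beta^2/2$. It increases exactly for $q_b<q<q_+$, where $q_b=\max(q_c,q_-)$. If this interval is empty, or if $T\ge T_{1,rs}$, then $\Delta=0$. Otherwise

$$\Delta=\min\{0,v(q_+)\}-v(q_b)>0.\tag{5.7}$$

The minimum selects the less stable of the paramagnet and the glass. If $q_b=q_-$, the barrier is at the unstable replica symmetric saddle point. If $q_c>q_-$, it is not at a replica symmetric saddle point at all. In that case $-v(q_b)=-\Sigma(E(q_c))$ is the cost of creating one state that can compete with the paramagnet.

#### 3. The limits of metastability

For $T>T_s$, the condition $q_+>q_c$ means that $q_+\ge1-2/p$ and $\psi(q_+)>0$. At $q_+$ we have $2p\psi=h_n(x)$, where

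$$h_n(x)=2x-p\ln(1+x)-\frac{x(x+2-p)}{1+nx},$$

$$h_n'(x)=\frac{x\,[(2x+2-p)(n^2x+2n-1)-nx(1+x)]}{(1+x)(1+nx)^2}.\tag{5.8}$$

Let $p>2$. The square bracket is a quadratic in $x$ with positive leading coefficient, and it is negative for $0\le x\le(p-2)/2$. Thus $h_n$ first decreases from 0 and then increases to infinity. It has one positive zero $x_n$, and $x_n>(p-2)/2$. For $p=2$, $h_n$ is positive for all $x>0$, and we put $x_n=0$.

The interval $(q_b,q_+)$ is therefore nonempty exactly when $q_+$ exceeds both $q_1$ and $x_n/(1+x_n)$. Since $r$ decreases beyond $q_1$, we arrive at

$$\Delta>0\iff T_s<T<T_*(n),\qquad T_*^2=p\,r(q_*),\qquad q_*=\max\Big\{q_1,\frac{x_n}{1+x_n}\Big\}.\tag{5.9}$$

For $p>2$ this window is nonempty for every $n>1$. Indeed, at $T=T_s$ we have $\mu r(q_s)=1+(n-1)q_s>1$. Hence $q_+>q_s$ and $\psi(q_+)>\psi(q_s)=0$. It follows that $q_+>q_*$, which means $T_*>T_s$.

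One always has $T_*\le T_{1,rs}$. For $p>2$ and $n\to1$, the quantity $x_n/(1+x_n)$ tends to $q_s$, while $q_1$ tends to $(p-2)/(p-1)<q_s$. Thus $T_*<T_{1,rs}$ for $n$ close to 1. Between these temperatures the replica symmetric solution exists, but its TAP state loses to the paramagnet in the same sample. It therefore cannot hold the couplings.

For $p=2$ the window is empty if $n\le2$. For $n>2$ it is

$$1<T/T_s<\frac n{2\sqrt{n-1}} .$$

## VI. Summary

We have determined the relaxation time of the couplings in the two-temperature model of [1]. For the spherical $p$-spin model the outcome is as follows.

| Region | Relaxation time in units of $\tau_J$ |
|---|---|
| $n\le1$, any $T$ | between $1$ and $1+p\beta^2N/(N-1)$ |
| $n>1$, $T_s<T<T_*(n)$ | $e^{N\Delta+o(N)}$, with $\Delta>0$ given by (5.7) |
| $n>1$, other $T$ | $e^{o(N)}$ |

A bound independent of $N$ for $n\le1$ holds for all the spherical and Ising models of Section II. It needs no knowledge of their phases, and it excludes latent heat in all of them. Its origin is that, for $T_J\ge T$, the couplings have a strongly log-concave law once the spins are fixed. The $p$-spin models with $p>2$ show that this range of $n$ cannot be enlarged.

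For $n>1$ the replica saddle points do not by themselves fix the limits of metastability. The paramagnetic saddle point is stable at all temperatures when $p>2$, yet its barrier disappears at $T_s$. The barrier of the glass disappears at $T_*$, which lies below $T_{1,rs}$ when $p>2$ and $n$ is close to 1.

All results concern Eq. (2.4), in which the adiabatic limit is taken before $N\to\infty$. The opposite order, studied in Sec. V of [1], is not treated here. For $n>1$ outside the window we have shown only subexponential growth, and the precise order remains open.

## Appendix A

We show that for $k\ge2$ and $0<\delta<1$ there is $c(k,\delta)>0$ with the following property. For every $N$ and every probability density $G$ on the sphere, some $m$ satisfies $G^{\otimes k}(B(m))\ge c$. The argument is in the spirit of the multi-samplable overlaps of [15]. What matters here is its uniformity in $G$.

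Put $\theta=\delta^2/10$ and $l=\lceil1/\theta\rceil$, and divide $[-1,1]$ into intervals of length at most $\theta$. By Ramsey's theorem there is an integer $Q=Q(k,\delta)$ such that any $Q$ configurations contain $k+l$ whose mutual overlaps lie in one interval. By a union bound, $k+l$ independent samples from $G$ have this property with probability at least $c=\binom Q{k+l}^{-1}$.

By Fubini's theorem we can fix the last $l$ samples, all distinct, so that the conditional probability is still at least $c$. Let $\bar m$ be their mean and $\bar q=R(\bar m,\bar m)<1$. On this event $\bar q$ is within $2/l\le2\theta$ of the common interval. For distinct $a,b\le k$ we therefore have

$$|R(\sigma^a,\sigma^b)-\bar q|\le3\theta,\qquad|R(\sigma^a-\bar m,\bar m)|\le3\theta .$$

If $\bar q\ge\delta/2$, then $3\theta\le\delta\sqrt{\bar q}$, and we take $m=\bar m$. Otherwise $|R(\sigma^a,\sigma^b)|<\delta$, and we take $m=0$.

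## Appendix B

We prove (4.11). The maximum of $y(q)$ is $4\mu p^{-2}(1-2/p)^{p-2}$. For $T>T_s$ we have $\mu<1/[y_0(1-y_0)^{p-2}]$. It is therefore enough to show

$$K_p:=4(1-1/p)^2(1-2/p)^{p-2}\le(1-y_0)^{p-2}.$$

For $p=2$ both sides equal 1. For $p\ge3$,

$$\ln K_p=\ln4-2+\sum_{j\ge1}\frac2j\Big(\frac{2^j}{j+1}-1\Big)p^{-j}.$$

The coefficients are nonnegative, so $K_p\le K_3=16/27<3/5$. At $y_1=2/[5(p-2)]\le1/(p-1)$,

$$2s(y_1)=\ln\frac{5(p-2)}2-\frac{7(p-2)}{2p}+\frac{2(p-1)}{5p(p-2)} .$$

For $p=3,4,5,6$ this exceeds $0.016$, $0.009$, $0.021$ and $0.052$, respectively. The sum of the first two terms increases with $p$ and is positive at $p=7$. Thus $y_0\le y_1$, and

$$(1-y_0)^{p-2}\ge1-(p-2)y_1=3/5 .$$

## Appendix C

We prove (5.6). The last two bounds follow from $|F|\le\beta NM$, $|\hat\varepsilon|\le M$, the exponential moments of $M$, and $\int Z^nd\gamma\ge1$.

Up to sign, the generator of (2.4) is unitarily equivalent to a Schrödinger operator whose potential tends to infinity. Its spectrum is therefore discrete, and the eigenfunction $f$ exists.

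Let $\omega=d\pi/d\gamma$ and $a^2=n^2\beta^2N$, so that $|\nabla\ln\omega|\le a$. We use a standard perturbation argument [23]. For $\int g^2d\pi=1$, the Gaussian logarithmic Sobolev inequality applied to $g\sqrt\omega$ gives

$$\operatorname{Ent}_\pi g^2+\int g^2\ln\omega\,d\pi\le4\int|\nabla g|^2d\pi+a^2 .$$

The variational formula for the entropy gives

$$-2\int g^2\ln\omega\,d\pi\le\operatorname{Ent}_\pi g^2+\ln\int\omega^{-1}d\gamma .$$

By Gaussian concentration the last logarithm is at most $a^2$. Hence

$$\operatorname{Ent}_\pi g^2\le8\int|\nabla g|^2d\pi+3a^2 .$$

Let $P_t$ be the semigroup of (2.4). Gross's hypercontractivity theorem, in the form with a defect term [17], now yields

$$\|P_{t_0}g\|_4\le e^{3a^2/4}\|g\|_2,\qquad t_0=2\ln3 .$$

Further, $\nabla^2F\le\beta^2N$. The Bakry–Émery gradient estimate [17] then gives

$$|\nabla P_tg|\le e^{n\beta^2Nt}P_t|\nabla g| .$$

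Finally, $f=e^{\lambda t_0}P_{t_0}f$ with $\lambda\le1$, and $\|\nabla f\|_2=\sqrt\lambda$. The first two bounds in (5.6) follow.
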